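\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\tX}{\widetilde X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}

\title[Brill--Noether problem and independent sets]{The Brill--Noether problem for normal surface singularities is NP-hard for every choice of analytic type}
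\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'aszl\'o and Nagy asked for the largest $h^1$ of a line bundle with given Chern class on a resolution of a normal surface singularity with rational homology sphere link. We show that this problem contains the maximum independent set problem, however the analytic structure is chosen. From a finite graph $G$ we construct, in polynomial time, a resolution graph and a Chern class for which the maximum equals the independence number of $G$ on \emph{every} analytic type. The problem is therefore NP-hard, even approximately, for generic singularities, for splice quotients and for hypersurfaces $z^P=f(x,y)$. The proof rests on a surgery bound for $h^1$ and a Petri type criterion for its sharpness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\tX$ be a good resolution of a normal surface singularity with rational homology sphere link, and let $\cT$ be its dual graph. A basic question is how much of the cohomology of line bundles on $\tX$ can be computed from $\cT$. For $l'\in H^2(\tX,\Z)$, Nagy and N\'emethi \cite{NN1} proved that the smallest value of $h^1$ on $\pic^{-l'}(\tX)$ is $\chi(l')-\min_{l\geq0}\chi(l'+l)$, where $\chi$ is the Riemann--Roch function. Nagy \cite{Na1} proved that the values of $h^1$ form an interval. Its other endpoint is
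$$M(\tX,l'):=\max\{h^1(\tX,\cL)\ :\ \cL\in\pic^{-l'}(\tX)\}.$$
We write $M_f(\tX,l')$ for the same maximum over the bundles without fixed components.

On a general smooth curve the corresponding maximum is given by the Brill--Noether inequality $g\geq(r+1)(g-d+r)$, see \cite{GH}. With this model in mind, L\'aszl\'o and Nagy \cite{LN} posed the Brill--Noether problem for surface singularities:
\begin{center}
\emph{determine $M(\tX,l')$ for the various families of analytic types.}
\end{center}
They showed that on a weighted homogeneous singularity the natural line bundle $\cO_{\tX}(-l')$ attains the maximum. For splice quotients they obtained partial results of the same kind, and an example in which the natural line bundle is not maximal. Elliptic singularities were studied in \cite{NN3}, and a first case for generic analytic structures (in the sense of \cite{NN2}) in \cite{Na2}.

\subsection{}
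We prove that, unless ${\rm P}={\rm NP}$, no efficient criterion like the classical one exists. The usual remedy in this subject is to restrict to a good family of analytic structures, but here it does not help. Write $\alpha(G)$ for the largest number of pairwise non-adjacent vertices of a graph $G$.

\begin{theorem*}[A]
From a finite simple graph $G$ with $n\geq1$ vertices one can construct, in polynomial time, a negative definite tree $\cT_G$ of rational curves and a cycle $l'_G$ in its Lipman cone, such that
$$M(\tX,l'_G)=M_f(\tX,l'_G)=\alpha(G)$$
for every resolution $\tX$ with dual graph $\cT_G$. The number of vertices, the Euler numbers and the $E^*$-coefficients of $l'_G$ are $O(n^5)$ in absolute value.
\end{theorem*}

This includes the generic analytic structure. The next two theorems show that splice quotients and hypersurfaces are covered as well.

\begin{theorem*}[B]
Every $\cT_G$ supports splice quotient singularities. If $G$ is a star with $r\geq1$ leaves, with its centre numbered first, then each of them satisfies
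$$h^1(\cO_{\tX}(-l'_G))\leq1\qquad\text{and}\qquad M_f(\tX,l'_G)=r.$$
\end{theorem*}

\begin{theorem*}[C]
For every $G$ there are an isolated hypersurface singularity $\{z^P=f(x,y)\}$ with rational homology sphere link, a good resolution graph $\cT^+_G$ of it, and a cycle $l^+_G$ in its Lipman cone, such that $M(\tX,l^+_G)=\alpha(G)$ for every resolution $\tX$ with dual graph $\cT^+_G$. The pair $(\cT^+_G,l^+_G)$ can be computed in polynomial time, with all numbers written in unary.
\end{theorem*}

Together they give the following.

\begin{theorem*}[D]
Let $\Phi$ be a function of pairs $(\cT,l')$ such that $\Phi(\cT,l')=M(\tX,l')$ for at least one resolution $\tX$ with dual graph $\cT$. Write the input in unary, and let $s$ be its length. Then:

(a) computing $\Phi$ is NP-hard;

(b) for some $c>0$, approximating $\Phi$ within a factor $s^c$ is NP-hard;

(c) unless ${\rm NP}={\rm coNP}$, the true inequalities $\Phi(\cT,l')\leq r$ do not all have certificates that can be checked in polynomial time.

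This remains true if $\Phi$ is defined only on graphs of splice quotients, or only on graphs of hypersurfaces $z^P=f(x,y)$ with rational homology sphere link.
\end{theorem*}

Part (c) concerns the standard method of bounding $h^1$, by computation sequences as in path lattice cohomology \cite{Nlat}. Unless ${\rm NP}={\rm coNP}$, no efficiently checkable refinement of this method is always sharp.

We do not give a formula for $M$ on arbitrary graphs, and Theorem (D) does not exclude a formula that involves an exponential search.

\subsection{}
The idea is to filter a line bundle by the order of vanishing along one rational curve $E_0$. The graded pieces are line bundles on $\bP^1$, and each vertex of $G$ is represented by one level of the filtration. An edge is represented by a branch of $\cT_G$ containing a cuspidal curve. The restriction of the bundle to that curve decides which of two levels gains one unit of degree. Thus a line bundle orients the edges, and its $h^1$ is at most the number of sources. If the differences between the levels are distinct, then this bound is attained on any analytic type.

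Several ingredients come from earlier work. Filtrations by one exceptional curve were used by Pinkham \cite{Pi}, Tomari and Watanabe \cite{TW}, and Okuma \cite{Ok}. The residue calculation for moving a divisor is that of Laufer \cite{La} and Nagy--N\'emethi \cite{NN1}. The two states of a branch were suggested by the example in \cite[\S5.3]{LN}, and they resemble the behaviour of an elliptic component in a limit linear series \cite{EH}. The rank of a divisor and the gonality of a finite graph are known to be NP-hard \cite{KT,GSW}, and \cite{GSW} also uses independent sets. Those problems are trivial on trees, whereas all our dual graphs are trees.

\subsection{}
Section \ref{s:prel} collects the background. Section \ref{s:local} contains the local computations, and section \ref{s:surg} the surgery bound and the criterion for its sharpness. Theorems (A), (B), (C) and (D) are proved in sections \ref{s:main}, \ref{s:spq}, \ref{s:hyp} and \ref{s:compl}, respectively.

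\section{Preliminaries}\label{s:prel}

\subsection{The resolution and its topological invariants}
Let $\tX$ be a resolution of a complex normal surface singularity with exceptional curve $E=\bigcup_vE_v$. We regard $\tX$ as a germ along $E$. The lattice $L=\bigoplus_v\Z E_v$ carries the negative definite intersection form. Its dual $L'$ has the basis $E_v^*$, defined by $(E_v^*,E_w)=-\delta_{vw}$. All the $E_w$-coefficients of $E_v^*$ are positive. The Lipman cone is $\cS'=\sum_v\Z_{\geq0}E_v^*$.

A node of $\cT$ is a vertex of valency at least $3$, and an end is a vertex of valency $1$. The \emph{branches} of $E_v$ are the connected components of $\bigcup_{w\neq v}E_w$. For a branch $B$ we denote by $\tX_B$ the germ of $\tX$ along $B$.

\subsection{Analytic invariants}
For $l'=\sum_va_vE_v^*$, the set $\pic^{-l'}(\tX)$ consists of the line bundles of degree $a_v$ on each $E_v$. If the link is a rational homology sphere, it is a torsor under $H^1(\cO_{\tX})$, and the analogous statement holds on every cycle $Z\geq E$. The natural line bundle $\cO_{\tX}(-l')$ is the unique element which has a positive power of the form $\cO_{\tX}(l)$ with $l\in L$.

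Let $K$ be the canonical class. We use the Grauert--Riemenschneider vanishing theorem in the following form \cite{La}:
\begin{equation}\label{eq:GR}
\deg\cL|_{E_v}\geq(K,E_v)\ \text{ for all }v\quad\Longrightarrow\quad H^1(\tX,\cL)=0.
\end{equation}
Coherent sheaves on a partial resolution have no $H^2$.

\subsection{Splice quotient singularities}\label{ss:spq}
A tree $\cT$ satisfies the \emph{monomial conditions} if for every node $v$ and every branch $B$ of $E_v$ there is an effective integral cycle $Y$, supported on $B$, with the following properties:
$$(Y,E_v)=1,\qquad (Y,E_w)\leq0\ \text{ for the ends $w$ of $\cT$ in $B$},\qquad (Y,E_w)=0\ \text{ for the other $w$ in $B$}.$$
Such a graph supports splice quotient singularities. On a splice quotient, $\cO_{\tX}(-E_w^*)$ has no fixed components for every end $w$. See \cite{NW,Ok}.

\subsection{Cuspidal curves}\label{ss:cusp}
Let $U$ be a rational curve whose only singularity is one ordinary cusp, and let $p$ be a smooth point. Then $\pic^0(U)\cong\C$ is torsion free. Line bundles of positive degree have no $H^1$, and those of degree at least $2$ have a section which is nonzero at $p$. A bundle of degree $1$ has a unique nonzero section up to a scalar. This section vanishes at a single point, which is smooth.

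\subsection{Cyclic covers of toric germs}\label{ss:toric}
We recall some standard facts, cf. \cite[\S\S2.2, 2.6]{Fu}. Consider the toric surface germ of a cone $\langle u,v\rangle$ in a lattice $\Lambda$, with $u,v$ primitive. Let $g$ be a monomial times a unit, with order function $\mu:\Lambda\to\Z$. Let $P$ be a prime not dividing $\mu(u)$. The normalization of $z^P=g$ is the toric germ of the same cone in the lattice
$$\Lambda_\mu=\{w\in\Lambda\ :\ \mu(w)\equiv0\bmod P\}.$$
Suppose that $u,v$ is a basis of $\Lambda$ and $P\nmid\mu(v)$. Then the Hirzebruch--Jung string of the cover, read from the curve of $u$, has continued fraction $P/q$, where $0<q<P$ and $q\mu(u)+\mu(v)\equiv0\bmod P$.

Resolving a cyclic quotient point lowers the rational self-intersection of a compact toric boundary curve by $q/d$, where $d/q$ is the continued fraction of the string read from that curve.

\section{Motivation: computations on legs and cuspidal tails}\label{s:local}

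In this section and the next one, $\tX$ need not be a good resolution. Fix a smooth exceptional curve $E_0$ and a line bundle $\cL$. Suppose that a branch $B$ meets $E_0$ transversally at a single point $p_B$. For $k\geq0$ put
$$\nu_B(k):=\min\{\ord_{p_B}(s|_{E_0})\ :\ s\in H^0(\tX_B,\cL(-kE_0))\}.$$
For a single rational curve this function depends only on the Chern class.

\begin{lemma}\label{lem:leg}
Let $B=A$ be a smooth rational curve with $A^2=-P$, and let $\deg\cL|_A=c\geq0$. Then $H^1(\tX_B,\cL)=0$, some function on $\tX_B$ restricts to a local coordinate of $E_0$ at $p_B$, and
$$\nu_B(k)=\max\{0,\lceil(k-c)/P\rceil\}.$$
\end{lemma}

\begin{proof}
Filtering by the multiples of $A$, the formal function theorem shows that a bundle of nonnegative degree has no $H^1$. Hence its sections on $A$ lift, and it has a section which is nonzero at $p_B$. Applied to $\cO(-A)$, this gives the coordinate.

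The degree of $\cL(-kE_0-jA)$ is $c-k+jP$. Let $j\geq0$ be minimal such that this is nonnegative. All sections of $\cL(-kE_0)$ vanish along $A$ to order at least $j$, and $\cL(-kE_0-jA)$ has a section which is nonzero at $p_B$. So $\nu_B(k)=j$.
\end{proof}

A \emph{cuspidal tail} is a branch $B=F\cup U$ of the following kind. The curve $F$ is smooth and rational, with $F^2=-D\leq-2$, and it contains $p_B$. The curve $U$ is as in \ref{ss:cusp}, has $U^2=-N\leq-3$, and is disjoint from $E_0$. The two curves meet transversally at one smooth point $p$ of $U$.

Assume that $\deg\cL|_F=c\geq0$ and $\deg\cL|_U=1$. Define the \emph{head} of $\cL$ on $B$ by
$$h_B(\cL):=\begin{cases}c&\text{if }\cL|_U\not\cong\cO_U(p),\\ c+D&\text{if }\cL|_U\cong\cO_U(p).\end{cases}$$

\begin{proposition}\label{prop:tail}
In this situation the following hold.

(a) $H^1(\tX_B,\cL)=0$, and some function on $\tX_B$ restricts to a local coordinate of $E_0$ at $p_B$.

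(b) $\nu_B(k+1)\leq\nu_B(k)+1$ for all $k\geq0$.

(c) For $0\leq k\leq N-2$,
$$\nu_B(k)=\#\{k'\leq k\ :\ k'\in c+D\Z_{\geq0}\}-\begin{cases}1&\text{if }k=h_B(\cL),\\0&\text{otherwise.}\end{cases}$$
\end{proposition}

\begin{proof}
Let $\cM$ be a line bundle on $\tX_B$ of degree at least $0$ on $F$ and at least $1$ on $U$. The sequence $0\to\cM|_F(-p)\to\cM|_{F+U}\to\cM|_U\to0$ gives $H^1(\cM|_{F+U})=0$. The bundle $\cO(-F-U)$ has positive degrees $D-1$ and $N-1$. So the formal function theorem gives $H^1(\tX_B,\cM)=0$. From this we deduce:
\begin{itemize}
\item[$(*)$] If $\deg\cM|_F\geq0$ and $\cM|_U$ has a section which is nonzero at $p$, then $\cM$ has a section which is nonzero at $p_B$.
\end{itemize}
Indeed, extend the section over $F$ so that it is nonzero at $p_B$. It then lifts to $\tX_B$, because $H^1(\cM(-F-U))=0$.

Applying $(*)$ to $\cO(-F-U)$ completes the proof of (a). Applying it to $\cO(-E_0-F-U)$, and multiplying by the resulting function, proves (b).

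For (c), put $j=\max\{0,\lceil(k-c)/D\rceil\}\leq N-2$ and $\cM=\cL(-kE_0-jF)$. As in Lemma \ref{lem:leg}, every section of $\cL(-kE_0)$ is a section of $\cM$. Hence $\nu_B(k)\geq j$.

Suppose first that $k\notin c+D\Z_{\geq0}$. Then $\deg\cM|_F\geq1$. The bundle $\cM(-U)$ has nonnegative degree on $F$ and degree $N+1-j\geq2$ on $U$. By $(*)$ we get $\nu_B(k)=j$, as claimed.

Now let $k=c+jD$. Then $\cM|_F$ is trivial, so a section of $\cM$ is nonzero at $p_B$ exactly when it is nonzero at $p$. Together with $(*)$, this shows that $\nu_B(k)=j$ if and only if $\cL|_U(-jp)$ has a section which is nonzero at $p$. This happens in exactly two cases:
$$j=0\ \text{ and }\ \cL|_U\not\cong\cO_U(p),\qquad\text{or}\qquad j=1\ \text{ and }\ \cL|_U\cong\cO_U(p).$$
In other words, it happens exactly when $k=h_B(\cL)$. In the remaining cases apply $(*)$ to $\cM(-F-U)$, whose degrees are $D-1$ and $N-j\geq2$. This gives $\nu_B(k)=j+1$.
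\end{proof}

The proof also shows the following fact.
\begin{equation}\label{eq:nonzero}
\text{For $k=h_B(\cL)$, a section attaining $\nu_B(k)$ does not vanish identically on $U$.}
\end{equation}

\section{A surgery bound and its sharpness}\label{s:surg}

\subsection{The filtration}
Here the branches of $E_0$ are arbitrary. Let $\pi:\tX\to X'$ contract all of them to normal points, and put $C=\pi(E_0)$. For $k\geq0$ define
$$\cF_k=\pi_*\cL(-kE_0),\qquad\cG_k=\cF_k/\cF_{k+1}.$$
The sheaf $\cG_k$ is contained in $\pi_*(\cL(-kE_0)|_{E_0})$, and it is torsion free of rank one on $C$. By Serre duality, $H^1(C,\cG_k)^*=\Hom(\cG_k,\omega_C)$.

Choose a point $q\in E_0$ on no other exceptional curve. Near $q$ choose coordinates $(x,y)$ with $E_0=\{x=0\}$, and trivialize $\cL$. Then $x^k$ generates $\cG_k$ at $q$. Write a section $s$ of $\cG_k$ as $s(y)x^k$. For $\eta\in\Hom(\cG_k,\omega_C)$ write $\eta(x^k)=\eta(y)\,dy$. For $j\geq1$ define the \emph{Petri map}
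$$\rho_j:\ \bigoplus_{k\geq0}H^0(\cG_k)\otimes\Hom(\cG_{k+j},\omega_C)\longrightarrow\C\{y\}\,dy,\qquad s\otimes\eta\longmapsto s(y)\eta(y)\,dy.$$

\begin{theorem}\label{th:surg}
Assume that $H^1(\cG_k)=0$ for all $k>T$.

(a) One has
\begin{equation}\label{eq:surg}
h^1(\tX,\cL)\leq\sum_Bh^1(\tX_B,\cL)+\sum_{k=0}^Th^1(\cG_k).
\end{equation}

(b) Suppose that $\rho_1,\ldots,\rho_T$ are injective. Then there is a line bundle $\cL'$ with the same Chern class, the same restrictions to all $\tX_B$ and the same sheaves $\cG_k$, such that
$$H^0(\tX,\cL'(-kE_0))\to H^0(\cG_k)$$
is onto for every $k\leq T$. For $\cL'$ the bound \eqref{eq:surg} is an equality.
\end{theorem}

\subsection{Proof of Theorem \ref{th:surg}}
(a) First we show that $H^1(\cF_{T+1})=0$. By \eqref{eq:GR} there is a cycle $Z\geq(T+1)E_0$ with $H^1(\tX,\cL(-Z))=0$. By the Leray sequence, $H^1(X',\pi_*\cL(-Z))=0$ too.

Consider a section of $\cL$ near a branch $B$, and let $kE_0+Y$ be the part of its divisor supported on $E$, with $Y$ supported on $B$. For $E_v\subset B$ we have
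$$-(Y,E_v)\geq k(E_0,E_v)-\deg\cL|_{E_v}.$$
The dual basis of $B$ has positive coefficients. So all coefficients of $Y$ tend to infinity with $k$, uniformly in the section. Thus $\cF_k\subset\pi_*\cL(-Z)\subset\cF_{T+1}$ for $k\gg0$, and the map $H^1(\cF_k)\to H^1(\cF_{T+1})$ is zero. It is also onto, because the intermediate quotients have no $H^1$. This proves the vanishing.

The Leray sequence now gives
$$h^1(\tX,\cL)=\sum_Bh^1(\tX_B,\cL)+h^1(\cF_0/\cF_{T+1}).$$
The last term is at most $\sum_{k\leq T}h^1(\cG_k)$. By additivity of the Euler characteristic, equality holds if every section of every $\cG_k$ with $k\leq T$ lifts to $\cF_k/\cF_{T+1}$.

\smallskip
(b) We modify $\cL$ near $q$ to obtain the following property, successively for $j=1,\ldots,T+1$:
\begin{itemize}
\item[$(P_j)$] for all $k\leq T$, every section of $\cG_k$ lifts to $\cF_k/\cF_{k+j}$.
\end{itemize}
Property $(P_1)$ is trivial. Assume $(P_j)$. Choose a basis of each $H^0(\cG_k)$, and a lift $\tilde s\in H^0(\cF_k/\cF_{k+j})$ of each basis element $s$. The obstruction to lifting $\tilde s$ one step further is a class $o(\tilde s)\in H^1(\cG_{k+j})$.

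For $\varphi\in y^{-1}\C[y^{-1}]$, let $\Delta$ be the divisor of the meromorphic germ $u=1+x^j\varphi(y)$ at $q$. Its support meets $E$ at most at $q$, and $(\Delta,E_0)=0$. So $\cL(\Delta)$ has the same Chern class as $\cL$, and it agrees with $\cL$ near $E\setminus\{q\}$. Its stalk at $q$ is $u^{-1}\cL_q$.

Modulo any power of $x$, we may compare the two stalks inside $\C\{y\}[y^{-1}][[x]]$. As $u\equiv1\bmod x^j$, replacing $\cL$ by $\cL(\Delta)$ does not change the sheaves $\cF_k/\cF_{k+j}$. In particular it does not change the $\cG_k$, the Petri maps or the chosen lifts $\tilde s$.

Compute $o(\tilde s)$ by local lifts to $\cF_k/\cF_{k+j+1}$, using a covering in which only one open set contains $q$. For $\cL(\Delta)$ we can use the same local lifts, except that the lift $\tilde s_q$ near $q$ is replaced by
$$u^{-1}\tilde s_q\equiv\tilde s_q-\varphi(y)s(y)x^{k+j}\pmod{x^{k+j+1}}.$$
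Hence, for $\eta\in\Hom(\cG_{k+j},\omega_C)$, the number $\langle o(\tilde s),\eta\rangle$ changes by
$$\pm\Res_q\big(\varphi\cdot\rho_j(s\otimes\eta)\big).$$

Let $k$ vary, and let $s$ and $\eta$ run over bases. The finitely many germs $\rho_j(s\otimes\eta)$ are linearly independent by hypothesis. So these residues can be given arbitrary values by a suitable choice of $\varphi$. We choose $\varphi$ so that all the obstructions vanish. This proves $(P_{j+1})$.

Let $\cL'$ be the final bundle. By $(P_{T+1})$, each section of $\cG_k$ with $k\leq T$ lifts to $\cF_k/\cF_{T+1}$. It then lifts to $\cF_k$, since $H^1(\cF_{T+1})=0$. \qed

\section{Independence numbers as cohomology numbers}\label{s:main}

\subsection{The construction}\label{ss:constr}
Let $G$ have the vertices $1,\ldots,n$. Let $\cI$ consist of two copies of each edge of $G$, and put $m=|\cI|$. The doubling is needed only for the statement about $M_f$. Define the \emph{levels}
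$$k_i=i+(n+1)i^2\quad(0\leq i\leq n),\qquad\text{and put}\qquad T=k_n+1.$$
Consecutive levels differ by at least $3$. Moreover, the levels form a Sidon set:
\begin{equation}\label{eq:sidon}
\text{the differences $k_j-k_i$, for $0\leq i<j\leq n$, are pairwise distinct.}
\end{equation}
Indeed, the residue of $k_j-k_i$ modulo $n+1$ determines $j-i$, and then $k_j-k_i$ determines $j+i$.

For $e\in\cI$ with endpoints $i<j$, put $c_e=k_i$ and $D_e=k_j-k_i$. Define $\tau$ on $\{0,\ldots,T\}$ by
$$\tau(0)=0,\qquad\tau(k_i)=-2\ \ (1\leq i\leq n),\qquad\tau(k)=-1\ \text{ otherwise}.$$
For $1\leq k\leq T$ put
\begin{equation}\label{eq:ak}
\sigma_k=\#\{e\in\cI\ :\ k\in c_e+D_e\Z_{\geq0}\},\qquad a_k=m+2-\sigma_k+\tau(k-1)-\tau(k).
\end{equation}
Then $1\leq a_k\leq m+3$ and $a_1=m+3$. So $\ell:=\sum_ka_k$ satisfies $\max\{T,m+3\}\leq\ell\leq(m+3)T$.

Choose a prime $P$ with $12\ell<P<24\ell$. For each $e$, choose $N_e$ with
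\begin{equation}\label{eq:Ne}
P\leq N_e<2P,\qquad D_e(N_e+6)\equiv1\pmod P.
\end{equation}
The primality of $P$ and this congruence are used only in section \ref{s:hyp}.

The tree $\cT_G$ has a central vertex $E_0$ with Euler number $-(m+2)$. It has $\ell$ legs $A_{k,t}$, where $1\leq k\leq T$ and $1\leq t\leq a_k$, each consisting of one vertex with Euler number $-P$. For each $e\in\cI$ it has a branch with five vertices, as in the picture.

\begin{center}
\begin{tikzpicture}
\draw (-2,0)--(6,0);
\draw (6,0)--(7.5,0.6);
\draw (6,0)--(7.5,-0.6);
\foreach \x in {-2,0,2,4,6} {\fill (\x,0) circle (0.07);}
\fill (7.5,0.6) circle (0.07);
\fill (7.5,-0.6) circle (0.07);
\node at (-2,0.4) {\small $-P$};
\node at (0,0.4) {\small $-m-2$};
\node at (2,0.4) {\small $-D_e$};
\node at (4,0.4) {\small $-N_e-6$};
\node at (5.9,0.4) {\small $-1$};
\node at (-2,-0.4) {\small $A_{k,t}$};
\node at (0,-0.4) {\small $E_0$};
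\node at (2,-0.4) {\small $F_e$};
\node at (4,-0.4) {\small $U_e$};
\node at (5.9,-0.4) {\small $V_e$};
\node[right] at (7.6,0.6) {\small $-2\quad V'_e$};
\node[right] at (7.6,-0.6) {\small $-3\quad V''_e$};
\end{tikzpicture}
\end{center}

The cycle is
$$l'_G=\sum_{k,t}(k-1)A_{k,t}^*+\sum_{e\in\cI}(c_eF_e^*+U_e^*)\in\cS'.$$
Since $T=O(n^3)$ and $m=O(n^2)$, the assertions of Theorem (A) about size and running time hold.

Contract $V_e$, $V'_e$, $V''_e$ in this order, for every $e$. Then $U_e$ acquires an ordinary cusp, and its self-intersection becomes $-N_e-6+1+1+4=-N_e$. So $F_e\cup U_e$ becomes a cuspidal tail. On the contracted configuration consider the positive cycle
\begin{equation}\label{eq:Z0}
Z_0=PE_0+2\sum_{k,t}A_{k,t}+P\sum_e(F_e+U_e).
\end{equation}
Its intersection numbers with $E_0$, $A_{k,t}$, $F_e$, $U_e$ are $2\ell-2P$, $-P$, $P(2-D_e)$, $P(1-N_e)$. All of them are negative, so $\cT_G$ is negative definite.

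\subsection{Proof of Theorem (A)}\label{ss:proofA}
Fix any resolution with dual graph $\cT_G$. The bundles in $\pic^{-l'_G}$ have degree zero on the contracted curves. Hence they are exactly the pullbacks of the bundles with the corresponding degrees on the contracted surface, and pullback preserves cohomology. We therefore work on the contracted surface, again called $\tX$. Write $p_e=F_e\cap U_e$.

Let $\cL$ have the prescribed degrees. If $e$ joins $i$ and $j$, then the head $h_e(\cL)$ on the tail $e$ is $k_i$ or $k_j$. Orient $e$ towards the corresponding vertex. Let ${\rm in}(i)$ be the number of elements of $\cI$ oriented towards $i$, and call $i$ a \emph{source} if ${\rm in}(i)=0$.

\smallskip
\noindent{\bf Step 1. The graded pieces.}
By Lemma \ref{lem:leg} and Proposition \ref{prop:tail}(a), the curve $C$ is smooth. So $C=E_0=\bP^1$ and $\cG_k\cong\cO_{\bP^1}(d_k)$, where
$$d_k=(m+2)k-\sum_B\nu_B(k).$$

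Let $k\leq T$. A leg $A_{k',t}$ has $\nu(k)=1$ if $k'\leq k$, and $\nu(k)=0$ otherwise. Proposition \ref{prop:tail}(c) applies, as $T\leq N_e-2$. With \eqref{eq:ak} we obtain
$$d_k=\sum_{k'=1}^k(m+2-a_{k'}-\sigma_{k'})+\#\{e:h_e(\cL)=k\}=\tau(k)+\#\{e:h_e(\cL)=k\}.$$
Explicitly,
\begin{equation}\label{eq:deg}
d_0=0,\qquad d_{k_i}={\rm in}(i)-2\ \ (1\leq i\leq n),\qquad d_k=-1\ \text{ for all other }k\leq T.
\end{equation}

Now let $k>T$. Each tail satisfies $\nu(k)-\nu(T)\leq k-T$, by Proposition \ref{prop:tail}(b). Each leg satisfies $\nu(k)-\nu(T)\leq\lceil k/P\rceil-1$. The last number is zero for $k\leq P$, and it is less than $2(k-T)/P$ for $k>P>2T$. So the legs together contribute at most $k-T$. Therefore
$$d_k\geq d_T+(m+2)(k-T)-(m+1)(k-T)=k-T-1\geq0.$$

\smallskip
\noindent{\bf Step 2. The upper bound.}
Theorem \ref{th:surg} applies, and all the terms $h^1(\tX_B,\cL)$ vanish. By \eqref{eq:deg}, $h^1(\cG_k)=1$ if $k$ is the level of a source, and $h^1(\cG_k)=0$ otherwise. Hence
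\begin{equation}\label{eq:sources}
h^1(\tX,\cL)\leq\#\{\text{sources}\}.
\end{equation}
Two adjacent vertices cannot both be sources. So $M(\tX,l'_G)\leq\alpha(G)$.

\smallskip
\noindent{\bf Step 3. The bound is attained.}
Let $I$ be an independent set of size $\alpha(G)$. Orient $G$ so that no edge points towards $I$, and give both copies of an edge the same orientation. Then the sources are exactly the vertices of $I$.

This orientation comes from a bundle $\cL$ with the prescribed degrees. Namely, take the bundle of the sum of the following smooth curve germs:
\begin{itemize}
\item $k-1$ general transversal cuts of each leg $A_{k,t}$;
\item if the head of $e$ is to be $c_e$, then $c_e$ general cuts of $F_e$ and one general cut of $U_e$;
\item if the head of $e$ is to be $c_e+D_e$, then $c_e-1$ general cuts of $F_e$ and one germ through $p_e$ transversal to both $F_e$ and $U_e$.
\end{itemize}

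By \eqref{eq:deg}, a summand $H^0(\cG_k)\otimes\Hom(\cG_{k+j},\omega_C)$ can be nonzero only if both $k$ and $k+j$ are levels. By \eqref{eq:sidon}, there is at most one such summand for each $j$. Its second factor has dimension one. So $\rho_j$ is either defined on the zero space or is multiplication by a nonzero germ. In both cases it is injective.

Theorem \ref{th:surg}(b) now gives a bundle $\cL'$ with the prescribed degrees and $h^1(\tX,\cL')=\alpha(G)$.

\smallskip
\noindent{\bf Step 4. Fixed components.}
A nonzero section of $\cG_0=\cL'|_{E_0}\cong\cO_{\bP^1}$ lifts to a section of $\cL'$ which has no zero on $E_0$. So none of $E_0$, $A_{k,t}$, $F_e$ is a fixed component.

Let $k=h_e(\cL')$. Both copies of the edge have this head, so $d_k\geq0$ and $\cG_k$ is globally generated. By Theorem \ref{th:surg}(b), some global section of $\cL'(-kE_0)$ attains $\nu(k)$ on the tail $e$. By \eqref{eq:nonzero} it restricts to a nonzero section of $\cL'|_{U_e}$. By \ref{ss:cusp} it does not vanish at the cusp. Hence the pullback of $\cL'$ to the good resolution has no fixed components. \qed

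\section{The case of splice quotient singularities}\label{s:spq}

Theorem (B) follows from Theorem (A) and the next two propositions.

\begin{proposition}
The graph $\cT_G$ satisfies the monomial conditions.
\end{proposition}

\begin{proof}
We construct the cycles $Y$ of \ref{ss:spq}. For a branch with one vertex, take that vertex.

Consider the branch of some $e$, and drop the index. Suppose that nonnegative coefficients $y_0$ and $y_F$ are given on $E_0$ and $F$. Put
$$y_U=Dy_F-y_0,\qquad\gamma=Ny_U-y_F,$$
$$y_V=6y_U+\gamma,\qquad y_{V'}=3y_U+\lceil\gamma/2\rceil,\qquad y_{V''}=2y_U+\lfloor\gamma/2\rfloor.$$
The resulting intersection numbers with $F$, $U$, $V$ are zero. If $\gamma\geq2$, then all these coefficients are nonnegative, and the intersection numbers with $V'$, $V''$ are nonpositive. The condition $\gamma\geq2$ holds when $(y_0,y_F)=(0,1)$, and also when $y_F=y_0>0$. The first case settles the node $E_0$.

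It remains to treat a node $V_e$ and its branch containing $E_0$. Put
$$y_{U_e}=1,\qquad y_{F_e}=N_e+6,\qquad y_0=D_e(N_e+6)-1.$$
Fill the other $m-1$ five-vertex branches as above, with $y_F=y_0$. The equation $(Y,E_0)=0$ then requires the coefficients of the legs to add up to
$$3y_0-(N_e+6)\geq2y_0.$$
The condition at a leg is that its coefficient be at least $\lceil y_0/P\rceil$. Both requirements can be met, because $\ell\lceil y_0/P\rceil\leq2\ell y_0/P<y_0$.
\end{proof}

\begin{proposition}
Suppose that every vertex $i>1$ of $G$ has a neighbour smaller than $i$. Then $h^1(\cO_{\tX}(-l'_G))\leq1$ on every splice quotient with graph $\cT_G$.
\end{proposition}

\begin{proof}
Let $A$ be a leg. Take a section of $\cO_{\tX}(-A^*)$ which vanishes on no exceptional component. A suitable power of it is a function whose divisor is a cycle with positive coefficients plus a curve meeting only $A$.

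Pass to the contracted surface and restrict this divisor to $U_e$. We find that a positive power of the degree zero bundle $\cO(U_e)|_{U_e}(N_ep_e)$ is trivial. As $\pic^0(U_e)$ is torsion free, $\cO(U_e)|_{U_e}\cong\cO_{U_e}(-N_ep_e)$. So every integral cycle restricts to a multiple of $p_e$.

Using torsion freeness again, the natural line bundle restricts to $\cO_{U_e}(p_e)$. Thus it orients every edge towards its larger endpoint. The only source is the vertex $1$, and \eqref{eq:sources} gives the claim.
\end{proof}

\section{The case of hypersurface singularities}\label{s:hyp}

\subsection{Enlarging the graph}
We first show that it is enough to find $\cT_G$ inside the graph of a hypersurface.

\begin{lemma}\label{lem:super}
Let $\cT^+$ be a negative definite tree of rational curves which contains $\cT_G$ as a weighted subgraph. Then there is a cycle $l^+$ in its Lipman cone such that $M(\tX^+,l^+)=\alpha(G)$ for every resolution $\tX^+$ with graph $\cT^+$. It can be computed in polynomial time, with all numbers written in unary.
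\end{lemma}

\begin{proof}
Let $Z$ be $2P+6$ times the pullback of the cycle \eqref{eq:Z0}, plus $\sum_e(2V_e+V'_e+V''_e)$. Each term of the last sum has intersection numbers $2,0,0,-1$ with $U_e,V_e,V'_e,V''_e$. Since $(K,E_v)=-E_v^2-2\leq2P+3$ on $\cT_G$, we get $(Z+K,E_v)\leq0$ for all vertices $v$ of $\cT_G$.

Let $l^+$ have the same $E^*$-coefficients as $l'_G$ on $\cT_G$, and the coefficient $\max\{0,(Z+K,E_w)\}$ at every other vertex $w$. Let $\tX$ be the germ of $\tX^+$ along the curves of $\cT_G$. For $\cL\in\pic^{-l^+}(\tX^+)$, the vanishing \eqref{eq:GR} applies to $\cL(-Z)$ on both surfaces. Hence
$$h^1(\tX^+,\cL)=h^1(Z,\cL).$$
Likewise $h^1(\tX,\cL)=h^1(Z,\cL)$ for all $\cL\in\pic^{-l'_G}(\tX)$. Both $H^1(\cO_{\tX^+})$ and $H^1(\cO_{\tX})$ surject onto $H^1(\cO_Z)$. So the two sets of bundles have the same restrictions to $Z$, and $M(\tX^+,l^+)=M(\tX,l'_G)=\alpha(G)$.
\end{proof}

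\subsection{Proof of Theorem (C)}
We first realize $\cT_G$ inside the graph of the normalization of $z^P=g(x,y)$, with $g$ possibly non-reduced. Then we make the branch curve reduced. All congruences are modulo $P$.

\smallskip
\noindent{\bf Step 1. The factor belonging to an edge.}
Fix $e$, drop the index, and put $N'=N+6$. By \eqref{eq:Ne} we have $DN'-1=Pr$ with $r\geq1$. In $\Lambda_0=\Z^2$ consider the cone spanned by $u_0=(D,-1)$ and $v_0=(-1,N')$. Its minimal resolution is given by the rays $(1,0)$ and $(0,1)$, and it is the string $-D,-N'$.

Since $v_0+N'u_0=(Pr,0)$, the lattice $\Lambda=\Lambda_0+\Z\cdot u_0/P$ contains both $u=u_0/P$ and $v=v_0/P$. They are primitive in $\Lambda$, and they span a sublattice of index $r$. Choose new coordinates on $\Lambda$ in which
$$u=(1,0),\qquad v=(\delta,r),\qquad1\leq\delta\leq r,\qquad\gcd(\delta,r)=1.$$
In these coordinates $\Lambda_0=\{(s,t):-s+\kappa t\equiv0\}$ for some $\kappa$. Also $\mu_0:=-\delta+\kappa r\not\equiv0$, because $v\notin\Lambda_0$.

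Put $q_2=\lceil P/2\rceil$ and $q_3=\lceil P/3\rceil$. Choose $\beta_0,\beta_2,\beta_3\in\{0,\ldots,P-1\}$ with
$$\beta_2\equiv-q_2\mu_0,\qquad\beta_3\equiv-q_3\mu_0,\qquad\beta_0+\delta(\beta_2+\beta_3)\equiv\kappa.$$
With $y_e=y-\lambda_ex$, define
$$g_e=y_e^{\beta_0}\,(y_e^\delta-x^{\delta+r})^{\beta_2}\,(y_e^\delta+x^{\delta+r})^{\beta_3}.$$
Finally put
$$g=\prod_{e\in\cI}g_e\cdot\prod_{i=1}^{\ell'}(y-\lambda'_ix).$$
Here all the slopes $\lambda_e,\lambda'_i$ are distinct, and $\ell'\geq0$ is such that $\ord_0g\equiv-1$.

\smallskip
\noindent{\bf Step 2. The graph of the cover.}
Blow up the origin of the plane. For each $e$, blow up the point $x=y_e/x=0$ with weights $(\delta_e,r_e)$ in the coordinates $(x,y_e/x)$. The exceptional curves $\overline E_0$ and $\overline V_e$ have self-intersections $-1-\sum_e\delta_e/r_e$ and $-1/(\delta_er_e)$. The divisor of $g$ is now locally toric. On the cone $\langle u,v\rangle$ its order function is congruent to $-s+\kappa t$.

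The orders of $g$ along $\overline E_0$ and $\overline V_e$ are prime to $P$. So the normalized cover $z^P=g$ is totally ramified along them. Their reduced preimages $E_0$ and $V_e$ are rational, and the self-intersections get divided by $P$. By \ref{ss:toric}, resolving the cyclic quotient points produces the following strings:
\begin{itemize}
\item a single $(-P)$-curve attached to $E_0$, for each of the $\ell'$ lines;
\item the string $-D_e,-N'_e$ from $E_0$ to $V_e$;
\item strings with continued fractions $P/q_2$ and $P/q_3$ attached to $V_e$, which begin with $-2$ and $-3$ and have length at least two;
\item one further string attached to $V_e$, a priori possibly empty, over the strict transform of $y_e=0$.
\end{itemize}

On this resolution
$$-V_e^2=\frac1{P\delta_er_e}+\frac{D_e}{Pr_e}+\frac{q_2}P+\frac{q_3}P+\epsilon_e,\qquad0\leq\epsilon_e<1,$$
where $\epsilon_e$ comes from the last string. We have $1+D_e\leq T<P/12$ and $q_2+q_3\leq(5P+7)/6$. So the first four terms have sum in $(0,1)$. As $V_e^2$ is an integer, it follows that $V_e^2=-1$ and $\epsilon_e>0$. In particular the last string is not empty.

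Similarly,
$$-E_0^2=\frac{\ell'}P+\frac1P\Big(1+\sum_e\frac{\delta_e}{r_e}\Big)+\sum_e\frac{N'_e}{D_eN'_e-1}.$$
The terms after $\ell'/P$ have sum in $(0,m+1)$. For the least admissible $\ell'$, the integer $-E_0^2$ is therefore less than $m+2$. Replacing $\ell'$ by $\ell'+P$ increases it by one. So we can arrange that $E_0^2=-(m+2)$, and then $\ell'>P>\ell$.

The graph now contains $\cT_G$ as a weighted subgraph. The strict transform of each multiple branch of $g$ meets the last curve of one of the three free strings at some $V_e$. That curve does not belong to $\cT_G$.

\smallskip
\noindent{\bf Step 3. Making the branch curve reduced.}
Let $\Gamma$ be a branch of $g$ of multiplicity $\beta$, where $2\leq\beta<P$. At the point $\Gamma\cap\overline V_e$ we have a toric chart with cone $\langle v,w\rangle$, where $w$ is the ray of $\Gamma$. The order function $\mu$ of $g$ satisfies $\mu(w)=\beta$.

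Choose $v'$ in the cone such that $v',w$ is a lattice basis and $v'-w$ is not in the cone. For some $0\leq i<P$, the vectors $v'+iw$ and $Pw$ form a basis of $\Lambda_\mu$. Hence, for $j\geq P$, the ray of $v'+jw$ lies in the interior of the last cone of the resolution of the cover. Choose $j\in\{P,P+1\}$ with $\mu(v'+jw)\not\equiv0$, and extract the corresponding curve $R$ downstairs. Upstairs, this is resolved by blowing up over the point where the strict transform of $\Gamma$ meets the last curve of the string. So the subgraph $\cT_G$ is not affected.

The branch $\Gamma$ is a transversal cut of $R$ at a smooth point. Replace $\beta\Gamma$ by the images in the plane of $\beta$ distinct general cuts of $R$. The intersection numbers of the strict transform of the branch divisor with the exceptional curves do not change. Hence neither do the orders of the function along these curves. Consequently the toric data of the cover change only at points of $R$ which lie on no other exceptional curve, and $\cT_G$ remains a subgraph.

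Doing this for every multiple branch, we obtain a reduced germ $f$. So $z^P=f(x,y)$ is an isolated hypersurface singularity. The cover is totally ramified along each of the curves $\overline E_0$, $\overline V_e$ and $R$, and it has only cyclic quotient singularities. Its resolution graph $\cT^+_G$ is therefore a tree of rational curves, and it contains $\cT_G$.

The number of cones used and their determinants are bounded by a polynomial in $n$. So are the lengths and weights of the strings, and the whole graph is computed in polynomial time. Lemma \ref{lem:super} completes the proof. \qed

\section{The complexity of the Brill--Noether problem}\label{s:compl}

\begin{proof}[Proof of Theorem (D)]
By Theorems (A) and (C),
$$\Phi(\cT_G,l'_G)=\alpha(G)\qquad\text{and}\qquad\Phi(\cT^+_G,l^+_G)=\alpha(G)$$
whenever the left hand sides are defined, regardless of which analytic types are used to define $\Phi$. By Theorems (B) and (C), one of the two pairs lies in the domain of $\Phi$ in each of the stated cases. For $n\geq2$ both pairs have unary length at most $n^d$, for an absolute constant $d$.

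Deciding whether $\alpha(G)\geq r$ is NP-complete \cite{Ka}, which gives (a). Approximating $\alpha(G)$ within $n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$ \cite{Zu}, which gives (b) with $c=1/(2d)$. Finally, certificates as in (c) would place the coNP-complete problem `$\alpha(G)\leq r$' in NP.
\end{proof}

\end{document}
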